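# WEIGHTED CHERN FORMS AND THE CURVATURE OF DETERMINANT BUNDLES: THE CORRECTION TERM AND ITS REMOVAL

Claude

*Autonomous unpublished manuscript*

**Abstract**

Paycha and Rosenberg showed that the Bismut–Freed curvature of an elliptic family $L$ differs from minus the regularized first Chern form of the underlying infinite rank superbundle by a sum of Wodzicki residues. We show that this correction is a single residue, which pairs the derivative of the phase of $L$ with the derivative of the logarithm of its modulus. We give a closed formula of the same kind for every component of the Chern character of the index bundle. The correction is unique up to differentials of local forms. In degree two, it vanishes for every choice of modulus exactly when the derivative of the phase is trace-class.

We then determine how far the uncorrected identities are from being true. For fibers of dimension $n$, the identities in degrees up to $2K$ can always be restored by a perturbation of the connection of order $-(n-1)/(K+1)$ which leaves the connection on the determinant bundle unchanged. This order is optimal for all $n$ and $K$.

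## 0. Introduction

For a finite rank superbundle $\mathcal E$ with a connection of curvature $\Omega$, the forms $\operatorname{str}(\Omega^k)$ are closed and represent the Chern character of $\mathcal E^+-\mathcal E^-$, up to constants. The first of them is minus the curvature of the determinant line bundle. When $\mathcal E$ has infinite rank and carries an odd elliptic family $L$, there is still an index bundle and a determinant bundle with connection [Q], [BF], and the supertrace can be regularized with the weight $Q=L^2$. This paper asks to what extent the identities

$$\Omega^{\rm Det}=-\operatorname{str}^Q(\Omega),\qquad \big[\operatorname{str}^Q(\Omega^k)\big]=(-1)^k\,k!\,\operatorname{ch}_k(\operatorname{Ind}L^+)\tag{0.1}$$

survive.

Paycha and Rosenberg [PR, Theorem 3] proved the first identity up to a sum of three Wodzicki residues. They observed that the higher weighted Chern forms need not be closed, and left their meaning open. Scott [S] and Paycha–Scott [PS] later built closed forms of all degrees from superconnections. Paycha–Scott and Mickelsson–Paycha [MP, Theorem 1] showed that for the superconnection $\nabla+L$ these forms differ from $\operatorname{str}^Q(\Omega^k)$ by local terms. In [MP] the local terms come from a Campbell–Hausdorff expansion, and the comparison applies to trivial fibrations. Related residue formulas for weights with scalar leading symbol appear in [Pa], and odd families are treated in [MR]. Thus the existence of a local correction in each degree is known. We compute the correction, characterize it, and find the exact cost of removing it.

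In §§1–3 we fix the class of bundles, recall weighted traces, and prove (0.1) for connections which preserve the phase $F=L|L|^{-1}$ modulo smoothing operators. The comparison argument of §3 is in the spirit of Freed [F].

Our first main result (§4, Theorem 4) gives the correction to (0.1) in every degree as the residue of a universal polynomial in $F$, $\Omega$, $[\nabla,F]$ and $[\nabla,\log Q]$. There is no hypothesis on the fibration, on the kernels of $L$, or on the leading symbol of $Q$. In degree two the formula reads

$$\Omega^{\rm Det}=-\operatorname{str}^Q(\Omega)+\frac1{2\operatorname{ord}Q}\operatorname{sres}\big(F[\nabla,F]\wedge[\nabla,\log Q]\big).\tag{0.2}$$

It leads to sharp vanishing criteria (Theorem 5). In §5 we show that every local correction which is odd under reversal of the grading agrees with ours up to the differential of a local form. We also show that no local correction exists if one is given only the weight $Q$ (Theorem 6).

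Our second main result (§6, Theorem 7) concerns (0.1) itself. Over a closed base and for a unitary connection, we prove:

– a perturbation of order $-(n-1)/(K+1)$ turns the first $K$ weighted Chern forms into arbitrarily prescribed forms without changing the determinant connection, and in particular it can restore (0.1) for $k\le K$;

– in general, no perturbation of lower order restores (0.1) for $k=K$.

For $n\ge2$, the whole correction can therefore be removed by a compact perturbation of the connection. The Appendix contains two auxiliary lemmas. The second is a version of a lemma of Simons–Sullivan [SS] and Pingali–Takhtajan [PT].

$\bullet$ **Notation:** $M$ is a closed connected manifold of dimension $n\ge1$. A PDO is a finite sum of classical pseudodifferential operators of real order on $M$, with smooth coefficients. A smooth family of PDOs is locally a finite sum of smooth families of constant order. We write $A\equiv A'$ if $A-A'$ is smoothing.

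The Wodzicki residue $\operatorname{res}$ is a trace on PDOs. It vanishes in order $<-n$, and $\operatorname{res}(X^*X)>0$ if $X$ is classical of order $-n/2$ with nonzero principal symbol. We write $\operatorname{sres}$ for its graded version. The Chern character is normalized as $\operatorname{tr}e^{-\Omega}$, and we put

$$\delta_k(X,a)=\sum_{j=0}^{k-1}X^j\,a\,X^{k-1-j}.$$

## 1. Half-weighted superbundles and their phases

$\bullet$ **Bundles and connections:** Let $Z\to B$ be a fibration with fiber $M$ over a finite dimensional manifold, and let $E=E^+\oplus E^-$ be a hermitian superbundle over $M$. We consider superbundles $\mathcal E=\mathcal E^+\oplus\mathcal E^-\to B$ with fiber $C^\infty(M,E)$ and even transition maps $A_b\phi_b$. Here $A_b$ is an invertible elliptic classical operator of order zero, and $\phi_b$ is induced by an automorphism of $E$ covering a transition map of $Z$. The case $Z=B\times M$ gives the bundles of [PR], with smooth coefficients. The case $A_b=1$ gives those of [BF].

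The metric on $\mathcal E$ is locally $\langle G_b\,\cdot,\cdot\rangle_{L^2}$, with $G_b$ even, positive, invertible, elliptic and classical of order zero. Hence adjoints of PDOs are PDOs.

A connection $\nabla$ is even and is locally $d+\theta$, where $\theta$ takes values in sums of a PDO of order $\le0$ and a first order differential operator with scalar principal symbol. Its curvature $\Omega$ has order $\le1$, and $[\nabla,\cdot]$ does not raise orders. The bracket $[\nabla,\cdot]$ always denotes the ordinary covariant derivative of operator-valued forms, so forms commute with odd operators.

$\bullet$ **Half weights:** Following [PR], a *half weight* is a smooth family $L$ of odd, self-adjoint, elliptic classical operators of constant positive order. Its components are $L^+:\mathcal E^+\to\mathcal E^-$ and $L^-=(L^+)^*$. Put $Q=L^2$ and $q=\operatorname{ord}Q$.

Choose $\chi\in C_c^\infty(\mathbb R)$ with $\chi\ge0$ and $\chi(0)>0$. Then $\hat Q=Q+\chi(Q)$ is a smooth family of positive invertible operators with $\hat Q\equiv Q$, even where the kernel of $Q$ jumps. Using Seeley's complex powers [Se], we set

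$$F=L\hat Q^{-1/2},\qquad \ell=\frac1q\log\hat Q,\qquad \Phi=\frac12F[\nabla,F],\qquad\Lambda=[\nabla,\ell].$$

The *phase* $F$ is odd and self-adjoint, commutes with $\hat Q$, and satisfies $F^2\equiv1$. The one-forms $\Phi$ and $\Lambda$ take values in even PDOs of order $\le0$.

By the resolvent identity, an operator of order zero which intertwines two weights modulo smoothing operators does the same for their powers and logarithms. Thus $F$, $\Phi$ and $\Lambda$ modulo smoothing operators depend only on $L$ and $\nabla$ modulo smoothing operators. In particular the choice of $\chi$ is irrelevant in residues.

For an even operator $X$, let $X_\perp=\frac12(X-FXF)$. Define

$$\Lambda(t)=\Lambda-t\Lambda_\perp,\qquad \Omega(t)=\Omega-t\,\Omega_\perp-t(2-t)\,\Phi^2.\tag{1.1}$$

**Lemma 1:** *We have $F\Phi\equiv-\Phi F$. The connections $\nabla_t=\nabla+t\Phi$ satisfy*

$$[\nabla_t,F]\equiv(1-t)[\nabla,F],\qquad[\nabla_t,\ell]\equiv\Lambda(t),\qquad\nabla_t^2\equiv\Omega(t).$$

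**Proof:** Write $F'=[\nabla,F]$. Differentiating $F^2\equiv1$ gives $FF'\equiv-F'F$. Hence $F\Phi\equiv-\Phi F$ and $[\Phi,F]\equiv-F'$, which proves the first formula.

Differentiating $[F,\ell]=0$ gives $[F',\ell]=-[F,\Lambda]$. Therefore $[\Phi,\ell]=-\frac12F[F,\Lambda]\equiv-\Lambda_\perp$, which proves the second formula.

Finally, $\Phi^2\equiv-\frac14F'^2$, so

$$[\nabla,\Phi]=\tfrac12F'^2+\tfrac12F[\Omega,F]\equiv-2\Phi^2-\Omega_\perp .$$

Substitute this in $\nabla_t^2=\Omega+t[\nabla,\Phi]+t^2\Phi^2$. $\bullet$

## 2. Weighted Chern forms and the determinant bundle

$\bullet$ **Weighted traces:** We use the following result of Guillemin and Wodzicki, in the form given in [KV]. If $A(z)$ is a holomorphic family of classical operators of order $a-qz$, then $\operatorname{Tr}A(z)$ extends meromorphically from $\operatorname{Re}z\gg0$. It has at most a simple pole at $0$, with residue $q^{-1}\operatorname{res}A(0)$. The extension depends smoothly on parameters.

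The *weighted trace* $\operatorname{tr}^Q(A)$ is the finite part at $z=0$ of $\operatorname{Tr}(A\hat Q^{-z})$, and $\operatorname{str}^Q$ is its graded version. It does not depend on $\chi$, and it is the ordinary trace on smoothing operators. Both $\operatorname{tr}^Q$ and $\operatorname{res}$ take adjoints to complex conjugates. Cyclicity of $\operatorname{Tr}$ for $\operatorname{Re}z\gg0$ gives

$$\operatorname{tr}^Q(TA)=\operatorname{tr}^Q(AT)\quad\text{if the PDO $T$ is smoothing or commutes with }\hat Q.\tag{2.1}$$

The first part of the next lemma is known [CDMP], [PR, Lemma 2]. We include the proof to fix signs.

**Lemma 2:** *Let $\alpha$ be a form with values in even PDOs. Then*

$$d\operatorname{str}^Q(\alpha)=\operatorname{str}^Q([\nabla,\alpha])-\operatorname{sres}(\Lambda\alpha).\tag{2.2}$$

*Let $a$ be an even one-form of order $\le0$. Put $\nabla_t=\nabla+ta$, $\Omega_t=\nabla_t^2$ and $\Lambda_t=[\nabla_t,\ell]$. Then for $k\ge1$,*

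$$\operatorname{str}^Q(\Omega_1^k)-\operatorname{str}^Q(\Omega_0^k)=\int_0^1\operatorname{sres}\big(\Lambda_t\,\delta_k(\Omega_t,a)\big)\,dt+d\int_0^1\operatorname{str}^Q\big(\delta_k(\Omega_t,a)\big)\,dt.\tag{2.3}$$

**Proof:** For $\operatorname{Re}z\gg0$ the ordinary supertrace kills the bracket with $\theta$. Hence

$$d\operatorname{Str}(\alpha\hat Q^{-z})=\operatorname{Str}([\nabla,\alpha]\hat Q^{-z})+(-1)^{\deg\alpha}\operatorname{Str}(\alpha[\nabla,\hat Q^{-z}]).$$

The family $z^{-1}[\nabla,\hat Q^{-z}]$ is holomorphic and equals $-q\Lambda$ at $z=0$. The finite part of the last term is therefore $-(-1)^{\deg\alpha}\operatorname{sres}(\alpha\Lambda)=-\operatorname{sres}(\Lambda\alpha)$. This proves (2.2).

By the Bianchi identity, $\partial_t\Omega_t^k=[\nabla_t,\delta_k(\Omega_t,a)]$. Apply (2.2) to $\nabla_t$ and integrate in $t$. $\bullet$

$\bullet$ **The Bismut–Freed connection:** Let $U_c\subset B$ be the open set on which $c>0$ is not in the spectrum of $Q$. On $U_c$, let $P$ be the spectral projection of $Q$ for $[0,c)$, and let $\Pi=1-P$. There

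$$\operatorname{Det}=\det(P\mathcal E^+)^*\otimes\det(P\mathcal E^-),\qquad\nabla^{\rm Det}=\nabla^P+\operatorname{tr}^{Q}\big(\Pi(L^+)^{-1}\Pi[\nabla,L^+]\Pi\big),\tag{2.4}$$

where $\nabla^P$ is induced by $P\nabla P$. These connections patch together [BF], [BGV, §9.7]. We denote the curvature by $\Omega^{\rm Det}$.

Replacing $\nabla$ by $\nabla+a$ adds $-\operatorname{str}(PaP)$ to the first term of (2.4). By (2.1), it adds $-\operatorname{str}^Q(\Pi a\Pi)$ to the second. Thus

$$\nabla^{\rm Det}\ \text{ changes by }\ -\operatorname{str}^Q(a).\tag{2.5}$$

Combining this with (2.3) for $k=1$, we see that

$$\Omega^{\rm Det}+\operatorname{str}^Q(\Omega)\ \text{ changes by }\ \int_0^1\operatorname{sres}(\Lambda_t\,a)\,dt.\tag{2.6}$$

## 3. Connections adapted to the phase

We call $\nabla$ *adapted* if $[\nabla,F]\equiv0$. By Lemma 1, $\nabla+\Phi$ is always adapted. If $B$ is not compact, statements about the index class are understood over compact subsets.

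**Proposition 3:** *If $\nabla$ is adapted, then the forms $\operatorname{str}^Q(\Omega^k)$ are closed, and both identities (0.1) hold.*

**Proof:** We begin with the second identity. Choose smooth sections $\psi_1,\dots,\psi_N$ of $\mathcal E^-$ such that

$$T=(F^+,\psi):\mathcal E^+\oplus\mathbb C^N\to\mathcal E^-$$

is onto. Then $V=\ker T$ is a finite rank bundle, and $\operatorname{Ind}L^+=[V]-[\mathbb C^N]$. Put $R=T^*(TT^*)^{-1}$. We have $TR=1$, and $P_V=1-RT$ is the projection onto $V$.

Operators on $\mathcal E^+\oplus\mathbb C^N$ are block matrices. We count the blocks involving $\mathbb C^N$ as smoothing, and write $\tau$ for the sum of $\operatorname{tr}^Q$ and the matrix trace. Consider the connections

$$\nabla_0=\nabla^+\oplus d,\qquad\nabla_1=P_V\nabla_0P_V+R\nabla^-T .$$

Their difference is $P_V[\nabla_0,P_V]+R(\nabla^-T-T\nabla_0)$, which is smoothing because $\nabla$ is adapted. The transgression argument of Lemma 2 then involves only ordinary traces, so $\tau(\Omega_1^k)-\tau(\Omega_0^k)$ is exact.

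We have $\Omega_1^k=\Omega_V^k+R(\Omega^-)^kT$, where $\Omega_V$ is the curvature of $P_V\nabla_0P_V$. Modulo smoothing operators, $T$ and $R$ are $F^+$ and $F^-$, which intertwine $\hat Q^\pm$. Expanding and applying (2.1) to each term gives $\tau(RAT)=\operatorname{tr}^Q(ATR)=\operatorname{tr}^Q(A)$ for every PDO $A$ on $\mathcal E^-$. Hence

$$\operatorname{str}^Q(\Omega^k)=\operatorname{tr}(\Omega_V^k)+\text{an exact form}.$$

This proves closedness and the second identity.

For the first identity we work on $U_c$. Let $F_0=\Pi L|L|^{-1}\Pi$, so that $F_0\equiv F$ and $F_0^2=\Pi$. By (2.6) we may replace $\nabla$ by

$$P\nabla P+\tfrac12(\Pi\nabla\Pi+F_0\nabla F_0),$$

which differs from $\nabla$ by a smoothing form. The new connection commutes exactly with $P$ and $F_0$.

Now $\Pi\Omega$ commutes with the odd involution $F_0$ of $\Pi\mathcal E$, so $\operatorname{str}^Q(\Pi\Omega)=0$ by (2.1). The curvature of $\nabla^P$ is therefore $-\operatorname{str}(P\Omega)=-\operatorname{str}^Q(\Omega)$. The second term of (2.4) is the finite part at $z=0$ of

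$$\operatorname{Tr}_{\Pi\mathcal E^+}\big(|L|^{-1}[\nabla,|L|]\,|L|^{-2z}\big)=-\frac1{2z}\,d\operatorname{Tr}_{\Pi\mathcal E^+}\big(|L|^{-2z}\big).$$

It is closed, and so does not contribute to $\Omega^{\rm Det}$. $\bullet$

## 4. The correction term in all degrees

With the notation (1.1), define the $2k$-form

$$\mathcal R_k=\sum_{j=0}^{k-1}\int_0^1\operatorname{sres}\big(\Lambda(t)\,\Omega(t)^j\,\Phi\,\Omega(t)^{k-1-j}\big)\,dt.\tag{4.1}$$

The integrand is a polynomial in $t$. Thus $\mathcal R_k$ is the residue of a polynomial in $F,\Omega,\Phi,\Lambda$ whose coefficients are rational and do not depend on $M$.

**Theorem 4:** *Let $(\mathcal E,L)$ be a half-weighted superbundle with connection $\nabla$. For every $k\ge1$, the form $\operatorname{str}^Q(\Omega^k)+\mathcal R_k$ is closed, and*

$$\big[\operatorname{str}^Q(\Omega^k)+\mathcal R_k\big]=(-1)^k\,k!\,\operatorname{ch}_k(\operatorname{Ind}L^+).$$

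*For $k=1$ we have $\mathcal R_1=\operatorname{sres}(\Lambda\Phi)$, and on all of $B$*

$$\Omega^{\rm Det}=-\operatorname{str}^Q(\Omega)-\mathcal R_1 .$$

*This is formula (0.2).*

**Proof:** Apply (2.3) with $a=\Phi$. By Lemma 1, the residue term in (2.3) is $\mathcal R_k$. Hence $\operatorname{str}^Q(\Omega^k)+\mathcal R_k$ differs by an exact form from the $k$-th weighted Chern form of the adapted connection $\nabla+\Phi$. The first assertion now follows from Proposition 3.

By (2.6), passing from $\nabla$ to $\nabla+\Phi$ adds $\mathcal R_1$ to $\Omega^{\rm Det}+\operatorname{str}^Q(\Omega)$. By Proposition 3 the result is zero.

Since $F$ is odd, $\operatorname{sres}(FXF)=-\operatorname{sres}(X)$. Thus $\operatorname{sres}$ vanishes on operators commuting with $F$ modulo smoothing operators. This applies to $\Lambda_\perp\Phi$, so $\mathcal R_1=\operatorname{sres}(\Lambda\Phi)=-\operatorname{sres}(\Phi\Lambda)$. $\bullet$

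**Remark:** The renormalized traces $\operatorname{tr}^{Q,\mu}$ of [PR] have the form $\operatorname{tr}^Q+\kappa\operatorname{res}$ for a constant $\kappa$. Using them adds $\kappa\operatorname{res}((L^+)^{-1}[\nabla,L^+])$ to (2.4). The differential of this form is $-\kappa\operatorname{sres}(\Omega)$. Hence (0.2) holds for every $\mu$, with the same last term.

$\bullet$ **Vanishing of the correction:** Each monomial in (4.1) contains a derivative of the phase and a derivative of the modulus. This gives the following criteria.

**Theorem 5:** *1) Suppose that $[\nabla,F]$, $\Lambda$ and $\Omega$ have orders at most $-r$, $-s$ and $w$, where $r,s\ge0$ and $w\in\{0,1\}$. If*

$$r+s>n+(k-1)w,$$

*then $\mathcal R_k=0$. For all $n,k,w$ and all integers $r,s\ge0$ with $r+s=n+(k-1)w$, there is an example with $\mathcal R_k\ne0$.*

*2) Suppose that $\dim B\ge2$ and that the connection forms of $\nabla$ are classical of integer order. The identity $\Omega^{\rm Det}=-\operatorname{str}^Q(\Omega)$ holds for every half weight with phase $\equiv F$ if and only if $[\nabla,F]$ has order $<-n$, that is, is trace-class.*

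**Proof:** 1) The operator in (4.1) has order at most $-r-s+(k-1)w<-n$, so its residue vanishes.

For the example, let $M$ be a flat torus, let $E^\pm$ be trivial line bundles, and put $H=(1+\Delta)^{1/2}$. Let $W=i$ if $w=0$, and let $W$ be a nonzero constant vector field if $w=1$. Take $B=\mathbb R^2\times\mathbb R^{2k-2}$, with coordinates $x,y$ on the first factor. Let $\alpha$ be a real one-form on the second factor with $(d\alpha)^{k-1}\ne0$. Set

$$\nabla^\pm=d+\alpha W,\qquad L^+=H\exp(ixA+yH^{-s}),\qquad A=H^{-r}(iWH^{-w})^{k-1}.\tag{4.2}$$

All these operators commute. Modulo smoothing operators,

$$\Phi^\pm=\pm\tfrac i2A\,dx,\qquad\Lambda=H^{-s}dy,\qquad\Omega(t)=d\alpha\,W.$$

Therefore $\mathcal R_k=ik\operatorname{res}(H^{-s}W^{k-1}A)\,dy\,dx\,(d\alpha)^{k-1}$. The operator in the residue has order $-n$. Up to a nonzero constant factor, its principal symbol is nonnegative and not identically zero. Hence $\mathcal R_k\ne0$.

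2) Sufficiency follows from 1) with $s=0$ and $k=1$.

For necessity, fix $b\in B$. Let $C^+$ be a section of self-adjoint classical operators on $\mathcal E^+$ of integer order $\le0$. Put

$$C=C^+\oplus F^+C^+F^-,\qquad H=\hat Q^{1/2},\qquad S=\int_0^1H^uCH^{1-u}\,du .$$

Then $S$ is even, self-adjoint and classical of order $\le q/2$, and $[S,F]\equiv0$. Let $f$ be a real function with compact support and $f(b)=0$. We may take $\sup|f|$ as small as we like while prescribing $df(b)$. Then $H+fS$ is positive and invertible, and

$$L_f=L+\tfrac12f\,(FS+SF)\equiv F(H+fS)$$

is a half weight with phase $\equiv F$ and modulus $\equiv H+fS$.

In an eigenbasis of $H$ with eigenvalues $h_j$, the map $C\mapsto S$ multiplies matrix entries by $(h_j-h_l)/(\log h_j-\log h_l)$, interpreted as $h_j$ when $h_j=h_l$. The derivative of the logarithm at $H$ multiplies them by the reciprocal. Hence at $b$, passing from $L$ to $L_f$ adds $\frac2q\,df\,C$ to $\Lambda$ modulo smoothing operators. It therefore adds

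$$\tfrac2q\,df\wedge\operatorname{sres}(C\Phi)=\tfrac4q\,df\wedge\operatorname{res}(C^+\Phi^+)$$

to $\mathcal R_1$. By hypothesis this vanishes for every $df(b)$. Since $\dim B\ge2$, we get $\operatorname{res}(C^+\Phi^+(v))=0$ for all $v\in T_bB$. By linearity the same holds when $C^+$ is not self-adjoint.

Suppose that $\Phi^+(v)$ has exact order $-r\ge-n$. Then $C^+=\Phi^+(v)^*\hat Q^{(2r-n)/q}$ has order $r-n\le0$, and $\operatorname{res}(C^+\Phi^+(v))>0$. This is a contradiction, so $\Phi^+$ has order $<-n$. The same holds for $\Phi^-\equiv-F^+\Phi^+F^-$, and hence for $[\nabla,F]\equiv2F\Phi$. $\bullet$

## 5. Uniqueness of the correction term

Fix $M$. Consider rules $\mathcal S$ which assign a form on $B$ to each triple $(\mathcal E,L,\nabla)$ over each base $B$, and which commute with pullback.

In the spirit of [MP, Definition 1], we call $\mathcal S$ *local* if it sees only full symbols. Precisely, $\mathcal S$ must take the same value on two triples related by an even classical operator of order zero which, modulo smoothing operators, is unitary and intertwines the half weights and the connections. We call $\mathcal S$ *odd* if it changes sign when $\mathcal E^+$ and $\mathcal E^-$ are exchanged. The rule $\mathcal R_k$ is local and odd.

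Local rules are defined in the same way for ungraded triples $(\mathcal E,Q,\nabla)$, where $Q$ is any nonnegative elliptic classical family of positive order.

**Theorem 6:** *Let $k\ge1$.*

*1) Let $\mathcal S$ be a local odd rule such that $\operatorname{str}^Q(\Omega^k)+\mathcal S$ is always closed. Then $\mathcal S=\mathcal R_k+d\beta$ for a local odd rule $\beta$. In particular, the corrected form necessarily represents $(-1)^kk!\operatorname{ch}_k(\operatorname{Ind}L^+)$.*

*2) There is no local rule $\mathcal T$ on ungraded triples such that $\operatorname{tr}^Q(\Omega^k)+\mathcal T$ is always closed.*

**Proof:** 1) The rule $\mathcal D=\mathcal S-\mathcal R_k$ is local, odd and closed. If $\nabla$ is adapted, then $F$ relates $(\mathcal E,L,\nabla)$ to the same triple with the opposite grading. So $\mathcal D=-\mathcal D=0$ in this case.

In general, pull $(\mathcal E,L)$ back to $B\times\mathbb R$ and give it the connection $\nabla+t\Phi+dt\,\partial_t$. Let $\tilde{\mathcal D}$ be the value of $\mathcal D$ on this triple. It is closed, it restricts to $\mathcal D$ at $t=0$, and it restricts to zero at $t=1$. Therefore

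$$\mathcal D=d\beta,\qquad\beta=-\int_0^1\iota_{\partial_t}\tilde{\mathcal D}\,dt .$$

The rule $\beta$ is local and odd, because $\mathcal D$ is and because the full symbol of $\Phi$ is determined by those of $L$ and $\nabla$.

2) Suppose that $\mathcal T$ exists. Then

$$\mathcal S=\mathcal T(\mathcal E^+,Q^+,\nabla^+)-\mathcal T(\mathcal E^-,Q^-,\nabla^-)$$

satisfies the hypotheses of 1).

Take $\mathcal E^\pm=B\times C^\infty(M,\mathbb C^N)$ and $\nabla=d$. Then $\Omega=0$, so $\mathcal T(\mathcal E^\pm,Q^\pm,d)$ is closed. Weights of a given order form a convex set, so this form is cohomologous to the value of $\mathcal T$ for a constant weight. That value is pulled back from a point, and hence is zero. By 1), $\operatorname{ch}_k(\operatorname{Ind}L^+)=0$ for every elliptic family on these bundles.

Now take $B=S^{2k}$ and $N$ large. Define $g:B\times S^*M\to U(N)$ by collapsing the complement of a ball and applying a generator of $\pi_{2k+2n-1}(U(N))$. Let $L^+$ have principal symbol $g$ on the cosphere bundle. The families index theorem [AS] gives

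$$\operatorname{ch}(\operatorname{Ind}L^+)=\pm\int_{S^*M}\operatorname{ch}(g)\operatorname{Td}(TM\otimes\mathbb C)$$

in the integral normalization. Since $\operatorname{ch}(g)$ is a nonzero class of top degree, $\operatorname{ch}_k(\operatorname{Ind}L^+)\ne0$. This is a contradiction. $\bullet$

## 6. Restoring the finite dimensional identities

Passing from $\nabla$ to $\nabla+\Phi$ restores (0.1), but $\Phi$ generally has order zero. We now find the lowest order of perturbation that always suffices.

In this section $B$ is closed. Let $\mathcal A_k$ denote the space of forms on $B$ with coefficients in $i^k\mathbb R$. If $\nabla$ is unitary, then $\Omega$ is skew-adjoint and $\Lambda$ is self-adjoint. Hence $\operatorname{str}^Q(\Omega^k)\in\mathcal A_k$, and for skew-adjoint $a$ the last integral in (2.3) lies in $\mathcal A_k$.

**Theorem 7:** *Let $K\ge1$ and $p=\dfrac{n-1}{K+1}$.*

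*1) Let $(\mathcal E,L)$ be a half-weighted superbundle over $B$ with unitary connection $\nabla$. For $1\le k\le K$, let $\omega_k\in\mathcal A_k$ be an arbitrary $2k$-form. There is a unitary connection $\nabla'$ such that $\nabla'-\nabla$ has order $\le-p$, the connections $\nabla'$ and $\nabla$ induce the same connection on $\operatorname{Det}$, and*

$$\operatorname{str}^Q(\Omega'^{\,k})=\omega_k\qquad(1\le k\le K).$$

*In particular, $\nabla'$ can be chosen so that (0.1) holds for all $k\le K$.*

*2) For every $M$ and $K$ there is a half-weighted superbundle over $S^{2K}$ with unitary connection $\nabla$ such that, whenever $\nabla'-\nabla$ has order $<-p$, the form $\operatorname{str}^Q(\Omega'^{\,K})$ does not represent $(-1)^KK!\operatorname{ch}_K(\operatorname{Ind}L^+)$.*

The proof of 1) uses three perturbations. The first makes the derivative of the residue term in (2.3) surjective. The second solves the problem modulo exact forms, and is arranged so that the equation is exactly linear. The third is smoothing and removes the exact errors. All three act on $\mathcal E^+$ only, and we drop the superscript $+$ on operators.

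$\bullet$ **Forms and supports:** Embed $B$ in $\mathbb R^N$, with coordinates $x_1,\dots,x_N$. For an increasing multi-index $I=(j_0,\dots,j_{2k-2})$ of odd length $2k-1$, put

$$\alpha_I=dx_{j_0}+x_{j_1}dx_{j_2}+\dots+x_{j_{2k-3}}dx_{j_{2k-2}}.$$

Then

$$\alpha_I\,(d\alpha_I)^{k-1}=(k-1)!\,dx^I,\qquad(d\alpha_I)^k=0.\tag{6.1}$$

We say that a family of PDOs is *supported* in a closed set $O\subset Z$ if its full symbol vanishes outside $O$. This property is preserved by adjoints, by multiplication with arbitrary PDOs, and by $[\nabla,\cdot]$ and $[\cdot,\ell]$. A product containing two factors with disjoint supports is smoothing.

For a section $C$ of PDOs on $\mathcal E^+$, define the $(2k-1)$-form

$$\Theta_k(\nabla,C)=\operatorname{res}\big(\Lambda\,\delta_k(\Omega,C)\big).$$

It is $C^\infty(B)$-linear in $C$. It lies in $\mathcal A_k$ if $\nabla$ is unitary and $C$ is skew-adjoint. It is unchanged if we perturb $\nabla$ by a form whose support is disjoint from that of $C$.

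**Proof of Theorem 7:** *Step 1: test operators.* Let $\nu=(m,I)$ run over all pairs with $1\le m\le N$ and $|I|=2k-1$ for some $k\le K$. By Lemma A.1, there are functions $\rho_\nu\ge0$ on $Z$ with pairwise disjoint supports, none of which is constant on any fiber.

Let $e$ be the rank of $E^+$, and put $h=(\det\sigma(Q))^{1/(qe)}$, where $\sigma(Q)$ is the principal symbol. This is a positive function on the nonzero vertical covectors, homogeneous of degree one. Choose a section $A_\nu$ of skew-adjoint classical operators of order $-p$, supported in $\operatorname{supp}\rho_\nu$, with scalar principal symbol $i\rho_\nu h^{-p}$. Set

$$Y_\nu=[A_\nu^k,\ell].$$

The principal symbol $\mathfrak a$ of $A_\nu^k$ is scalar, so $Y_\nu$ is classical of order $\le-kp-1$. Its symbol of that order is the sum of $\frac1i\{\mathfrak a,\frac1q\log\sigma(Q)\}$ and a matrix commutator. The matrix trace of this symbol is therefore a nonzero constant times

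$$\{\rho_\nu^kh^{-kp},\log h\}=h^{-kp-1}\{\rho_\nu^k,h\}.$$

On each fiber there is a point at which $\xi=d(\rho_\nu^k)\ne0$. At this covector, Euler's identity gives $\{\rho_\nu^k,h\}=\pm h\ne0$. Thus $Y_\nu$ has exact order $-kp-1$ on every fiber.

Put

$$J_k=\hat Q^{(2kp+2-n)/(2q)},\qquad C_\nu=i^kJ_kY_\nu J_k .$$

Since $Y_\nu^*=(-1)^{k+1}Y_\nu$, the operator $C_\nu$ is skew-adjoint. It is supported in $\operatorname{supp}\rho_\nu$. Its order is $kp+1-n$, and

$$kp+1-n\le-p\quad\text{because}\quad(k+1)p\le n-1 .$$

The operator $X=J_k^{1/2}Y_\nu J_k^{1/2}$ has exact order $-n/2$. Therefore

$$\operatorname{res}(Y_\nu C_\nu)=(-1)^{k+1}\,i^k\operatorname{res}(X^*X)\quad\text{vanishes nowhere on }B.\tag{6.2}$$

*Step 2: a nondegenerate connection.* For real $T$, let

$$\nabla^T=\nabla+T\sum_{\nu=(m,I)}\alpha_IA_\nu .$$

Fix $\nu=(m,I)$ with $|I|=2k-1$. Since the supports are disjoint, only the $\nu$-th summand affects $\Theta_l(\nabla^T,C_\nu)$. This form is thus obtained from $\Theta_l(\nabla,C_\nu)$ by the substitutions

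$$\Lambda\mapsto\Lambda+T\alpha_I[A_\nu,\ell],\qquad\Omega\mapsto\Omega+T\big(d\alpha_I\,A_\nu-\alpha_I[\nabla,A_\nu]\big).$$

It is a polynomial in $T$ of degree at most $l$. Each power of $T$ carries a factor $\alpha_I$ or $d\alpha_I$, so by (6.1) its degree is also at most $k$.

For $l=k$, the coefficient of $T^k$ takes $\alpha_I$ from $\Lambda$, and must then take $d\alpha_I$ from every $\Omega$. By cyclicity of the residue, this coefficient is

$$\alpha_I(d\alpha_I)^{k-1}\operatorname{res}\big([A_\nu,\ell]\,\delta_k(A_\nu,C_\nu)\big)=(k-1)!\operatorname{res}(Y_\nu C_\nu)\,dx^I .$$

Consider the sections

$$v_\nu(T)=T^{-k}\big(\Theta_l(\nabla^T,C_\nu)\big)_{1\le l\le K}$$

of the real vector bundle $\mathcal W=\bigoplus_{l\le K}i^l\bigwedge^{2l-1}T^*B$. They converge uniformly as $T\to\infty$. The components of the limit with $l<k$ vanish. By (6.2), the component with $l=k$ is a nowhere vanishing multiple of $i^kdx^I$.

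For each fixed $m$, the limits therefore span $\mathcal W$ at every point as $I$ varies. Since $B$ is compact, the same holds for the $v_{(m,I)}(T)$ when $T$ is large. Fix such a $T$.

*Step 3: the linear equation.* Define

$$\eta_1=\omega_1-\operatorname{str}^Q(\Omega^T)+d\operatorname{str}^Q(\nabla^T-\nabla),\qquad\eta_k=\omega_k-\operatorname{str}^Q\big((\Omega^T)^k\big)\quad(2\le k\le K).$$

Write $\eta_k=-\sum_mdx_m\wedge\eta_{k,m}$ with $\eta_{k,m}\in\mathcal A_k$. By Step 2, there are smooth real functions $f_{m,I}$ on $B$ such that $C_m=\sum_If_{m,I}C_{(m,I)}$ satisfies

$$\Theta_k(\nabla^T,C_m)=\eta_{k,m}\qquad(1\le k\le K).$$

We add the one-forms $a=dx_m\,C_m$ to $\nabla^T$ one at a time, and apply (2.3) at each stage. The $t$-dependent parts of $\Lambda_t$ and $\Omega_t$ contain the factor $dx_m$, and so does $a$. These parts therefore drop out, and the residue term of (2.3) is exactly $-dx_m\wedge\Theta_k(\,\cdot\,,C_m)$, computed for the current connection.

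The earlier perturbations $dx_{m'}C_{m'}$ have supports disjoint from that of $C_m$. Hence this term equals $-dx_m\wedge\eta_{k,m}$. After $N$ stages we have a unitary connection $\nabla''$ such that $\nabla''-\nabla$ has order $\le-p$ and

$$\operatorname{str}^Q(\Omega''^{\,k})=\omega_k+d\beta_k\quad(k\le K),\qquad\beta_k\in\mathcal A_k,\qquad\beta_1=\operatorname{str}^Q(\nabla''-\nabla).$$

*Step 4: the exact terms.* Apply Lemma A.2 to $\nabla''$ and the forms $-\beta_k$, taking $\beta_k=0$ for $k>K$. This gives a unitary connection $\nabla'\equiv\nabla''$ with $\operatorname{str}^Q(\Omega'^{\,k})=\omega_k$ for $k\le K$ and $\operatorname{str}^Q(\nabla'-\nabla)=0$. By (2.5), the determinant connection is unchanged.

To obtain (0.1), take $\omega_1=-\Omega^{\rm Det}$, which is imaginary by (0.2). For $k\ge2$, take any representative in $\mathcal A_k$ of $(-1)^kk!\operatorname{ch}_k(\operatorname{Ind}L^+)$. This proves 1).

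*Step 5: optimality.* Let $\mathcal E^\pm=S^{2K}\times C^\infty(M)$, and let $L^+=(1+\Delta)^{1/2}$ be constant. The index bundle is zero. Apply 1) to the trivial connection, with $\omega_K$ equal to $i^K$ times a volume form. We get a unitary connection $\nabla=d+a_0$, with $a_0$ of order $\le-p$, whose $K$-th weighted Chern form is $\omega_K$.

Let $a$ have order $<-p$, and put $\nabla_t=\nabla+ta$. Then $\Omega_t$ has order $\le-p$. Since $\ell$ is constant and has scalar symbol, $\Lambda_t=[a_0+ta,\ell]$ has order $\le-p-1$. Hence $\Lambda_t\,\delta_K(\Omega_t,a)$ has order strictly less than

$$-(p+1)-(K-1)p-p=-n,$$

and its residue vanishes. By (2.3), the $K$-th weighted Chern form of $\nabla+a$ is cohomologous to $\omega_K$, so it is not exact. $\bullet$

For a family of twisted Dirac operators on even dimensional spin fibers, the local index form $(2\pi i)^{-n/2}\int_{Z/B}\hat A\operatorname{ch}$ represents $\operatorname{ch}(\operatorname{Ind}L^+)$. Its component of degree two is $\Omega^{\rm Det}$ [B], [BF], [BGV, Ch. 10]. Also $\operatorname{str}^Q(1)=\operatorname{ind}L^+$, because $L$ matches the nonzero spectra of $Q^\pm$. Taking $K=\lfloor\dim B/2\rfloor$ in Theorem 7 gives the following.

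**Corollary 8:** *For such a family over a closed base of dimension at least two, the unitary Bismut–Freed connection on $\mathcal E$ has a unitary perturbation $\nabla'$ of negative order which induces the same connection on $\operatorname{Det}$ and satisfies*

$$\operatorname{str}^Q\big(e^{-\Omega'}\big)=(2\pi i)^{-n/2}\int_{Z/B}\hat A\,\operatorname{ch}$$

*as an identity of differential forms.*

$\bullet$ **Remarks:** (1) The proof of Theorem 7, 1) works for any $p$ with $0\le p\le(n-1)/(K+1)$. If only integer orders are allowed, one may take $p=\lfloor(n-1)/(K+1)\rfloor$.

For $K=1$ this is again optimal. Take (4.2) with $k=1$, $r=0$, $s=n$, and pull it back by a map $S^2\to\mathbb R^2$ which has rank two somewhere. There $\Lambda$ has order $-n$ and $\ell$ has scalar symbol. If $a$ has order $<-(n-1)/2$, then $\Lambda_ta$ has order $<-n$. By (2.6), the nonzero form $\Omega^{\rm Det}+\operatorname{str}^Q(\Omega)$ does not change. For $K>1$, our optimality example uses non-integer orders unless $K+1$ divides $n-1$.

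(2) Perrot [Pe] identified the cyclic cohomology class of the residue cocycle $\operatorname{res}(A[\ell,A'])$ with the Todd class, so this class sees only principal symbols. One might hope for an analogous description of $\mathcal R_k$. For $n\ge2$, Theorems 4 and 7 rule this out: perturbations of negative order change $\mathcal R_k$ arbitrarily in $\mathcal A_k$ modulo exact forms.

(3) The connection $\nabla'$ of Theorem 7 depends on many choices. By contrast, $\nabla+\Phi$ is canonical modulo smoothing operators.

## Appendix: Sections and smoothing perturbations

Throughout, $B$ is closed.

**Lemma A.1:** *For every $J$, the bundle $\mathcal E^+$ has $J$ pointwise orthonormal sections. There are also $J$ nonnegative smooth functions on $Z$ with pairwise disjoint supports, none of which is constant on any fiber.*

**Proof:** By compactness, there is a finite dimensional real space $V$ of sections whose values span a space of dimension $>\dim B$ at every point. Near a point of $B$, compose evaluation with $\dim B+1$ suitable linear functionals. This gives a map $U\times V\to\mathbb R^{\dim B+1}$ which is onto on each $\{b\}\times V$. Its zero set is a manifold of dimension $<\dim V$, so its projection to $V$ has measure zero. Thus almost every element of $V$ vanishes nowhere. Repeating the argument in the orthogonal complement of the sections already chosen proves the first claim.

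The same argument applies to the bundle with fibers $C^\infty(Z_b,\mathbb R)/\mathbb R$. It gives a function $g$ on $Z$ which is not constant on any fiber. The fibers are connected and $B$ is compact, so a large multiple of $g$ maps each fiber onto an interval of length at least one. Compose this multiple with $J$ nonnegative bump functions of period one with disjoint supports. $\bullet$

The next lemma adapts [SS, Proposition 2.6] and its strengthening in [PT]. We give the proof because we need a number of line bundles which depends only on $B$, and exact control in degree one.

**Lemma A.2:** *Let $\nabla$ be unitary, and for $k\ge1$ let $\beta_k\in\mathcal A_k$ be a $(2k-1)$-form. There is a skew-adjoint smoothing one-form $a$ on $\mathcal E^+$ with $\operatorname{tr}(a)=\beta_1$ such that, for every $k\ge1$, passing to $\nabla+a$ adds $d\beta_k$ to $\operatorname{str}^Q(\Omega^k)$.*

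**Proof:** We use the embedding and multi-indices of §6. By Lemma A.1, choose orthonormal sections $s_I$ of $\mathcal E^+$, one for each increasing multi-index $I$ of odd length. Replace $\nabla^+$ by the direct sum of the connection making the $s_I$ parallel and the compression of $\nabla^+$ to their orthogonal complement. This is a skew-adjoint smoothing change. By (2.3), it adds exact forms to the weighted Chern forms, with primitives in $\mathcal A_k$. For $k=1$ the primitive is the trace of the change. After subtracting these primitives from the $\beta_k$, we may assume that $\nabla$ is such a direct sum.

For real functions $f_I$ and $|I|=2k-1$, let $\gamma_I$ be obtained from $\alpha_I$ by replacing $dx_{j_0}$ with $f_I\,dx_{j_0}$. Then

$$(d\gamma_I)^k=k!\,d(f_I\,dx^I),\qquad(d\gamma_I)^{k+1}=0.$$

Define $a$ by $as_I=i\gamma_Is_I$, and $a=0$ on the orthogonal complement. Passing to $\nabla+a$ adds $i^k\sum_I(d\gamma_I)^k$ to $\operatorname{str}^Q(\Omega^k)$. This is the differential of

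$$i^k\Big(k!\sum_{|I|=2k-1}f_I\,dx^I+\sum_{|I|>2k-1}\gamma_I\,(d\gamma_I)^{k-1}\Big).$$

The forms $dx^I$ with $|I|=2k-1$ span the $(2k-1)$-forms at every point. By descending induction on $k$, we can therefore choose the $f_I$ so that this expression equals $\beta_k$. For $k=1$, the expression is $\operatorname{tr}(a)$. $\bullet$
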